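\documentclass[12pt,a4paper,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\renewcommand{\O}{\mathscr{O}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\N}{\mathscr{N}}
\newcommand{\U}{\mathscr{U}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\mult}{mult}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}{Question}

\title{\textbf{A sharp Castelnuovo bound for the irregularity of projective manifolds}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a complex projective manifold of dimension $n\geq2$ and degree $d>n^6$ has irregularity at most $\binom{\lfloor d/n\rfloor-1}{2}$, with equality exactly for the Segre product of a plane curve and a projective space. We also give an asymptotically sharp bound for the geometric genus of the varieties dominated by such a manifold.
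\end{abstract}

\section*{Introduction}

How much topology can a projective manifold of given dimension and degree carry? For curves the answer is classical. The genus of a curve of degree $d$ is at most $\binom{d-1}{2}$, and the theorems of Castelnuovo and Halphen say how far it drops when the curve lies on no surface of small degree.

In dimension $n\geq 2$ the problem has two parts. The first concerns the middle cohomology. Harris \cite{Harris} found the sharp bound for the geometric genus. Zak \cite{Zak1,Zak2} obtained asymptotically sharp bounds for the total Betti number, the middle Hodge numbers and the Chern numbers. These bounds are all of order $d^{n+1}$.

The second part concerns the cohomology in degree $k<n$. By the Lefschetz theorem it injects into the cohomology of a linear section of dimension $k$, to which the preceding results apply. This ignores the fact that the manifold is smooth in the remaining $n-k$ directions. Take the irregularity $q=h^0(\Omega^1)=b_1/2$. By Barth's theorem \cite{Barth} an irregular manifold has codimension at least $n$ in its span, so Castelnuovo's bound for a curve section gives $q\leq d^2/2n+O(d)$. The product of a plane curve and $\PP^{n-1}$ only has $q\sim d^2/2n^2$.

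\begin{question}\label{Q}
What is the largest irregularity of an $n$-dimensional projective manifold of degree at most $d$, and which manifolds attain it?
\end{question}

The closest result we know of is due to Di Gennaro and Franco \cite{DF}. They prove that a smooth surface of degree $d>25$ satisfies $\chi(\O)\geq -d(d-6)/8$, and they describe the case of equality. Since $\chi(\O)=1-q$ for a ruled surface, this answers the question for ruled surfaces. For scrolls over curves in any dimension, the double point formula gives $n(n+1)(q-1)\leq d(d-2n-1)$ (cf.\ \cite{IT}).

We answer Question~\ref{Q} in every dimension, for $d>n^6$. The main point is that holomorphic one-forms force the Segre numbers of the bundle of first jets to be large, whereas B\'ezout's theorem bounds the sum of these numbers by $d^2$. This leaves only scrolls, which we treat as curves in a Grassmannian. For $1<k<n$ we obtain the sharp leading term for the number of $k$-forms coming from a $k$-dimensional variety. We do not determine it for $h^{k,0}$ or $b_k$.

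\section{Main theorem}

We work over $\C$. Throughout, $X\subset\PP^N$ is a smooth connected variety of dimension $n\geq2$, degree $d$ and irregularity $q$, and $H$ is the hyperplane class.

Let $\Gamma\subset \PP^2$ be a smooth curve of degree $e$. The Segre embedding of $\Gamma\times\PP^{n-1}$ in $\PP^{3n-1}$ has degree $ne$ and irregularity $\binom{e-1}{2}$. We say that $X$ is \emph{of Segre type} if it is the isomorphic image of such a product under a linear map $\PP^{3n-1}\dashrightarrow\PP^N$. Set
$$Q(n,d)=1+\frac{d^2}{2(n^2+1)}+\frac{(n^2-3)d}{2}.$$

\begin{theorem}\label{main}
Assume $d>n^6$. Then
$$q\leq\binom{\lfloor d/n\rfloor-1}{2},$$
with equality if and only if $X$ is of Segre type. If $X$ is not of Segre type, then $q\leq Q(n,d)$.
\end{theorem}

Thus the extremal manifolds are separated from all the others by a gap of order $d^2$. With no assumption on the degree we have the following estimate, whose leading term is off by a factor less than $2$.

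\begin{theorem}\label{all}
Assume $q\geq1$, and let $m$ be the dimension of the image of the Albanese map of $X$. Then
$$d^2\geq\binom{n+m}{m}d+2\binom{n+m}{m+1}(q-m).$$
In particular $d\geq\binom{n+m}{m}$, and $n(n+1)(q-1)\leq d(d-n-1)$.
\end{theorem}

Our last result is about forms of higher degree.

\begin{theorem}\label{images}
There is a constant $c(n)$ such that, if $X$ has a dominant rational map to a projective manifold $Z$ of dimension $k\geq1$, then
$$p_g(Z)\leq\frac1{(k+1)!}\left(\frac{d}{\binom nk}+c(n)\right)^{k+1}.$$
\end{theorem}

Only the value of $c(n)$ can be improved. Indeed, if $Z\subset\PP^{k+1}$ is a smooth hypersurface of degree $e$, then $Z\times\PP^{n-k}$ has degree $\binom nk e$ and $p_g(Z)=\binom{e-1}{k+1}$.

\section{Some lemmata on Segre classes and projections}

We write $\PP(\E)$ for the bundle of rank one quotients of a vector bundle $\E$. The Segre class $s_j(\E)$ is the complete symmetric function of degree $j$ in the Chern roots. So on a variety of dimension $j$, the number $s_j(\E)$ is the top self-intersection of $\O_{\PP(\E)}(1)$. If $\E$ is globally generated, the numbers $s_j(\E)H^{n-j}$ are non-negative.

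Let $J$ be the bundle of first jets of $\O_X(1)$. It is generated by the jets of linear forms, and there is an exact sequence
$$0\to\Omega^1_X(1)\to J\to\O_X(1)\to0 .$$
Put $\rho_j=s_j(J)H^{n-j}$. The first lemma is a classical form of the double point formula (see \cite{Johnson} and \cite[\S9.3]{Fulton}). We recall the proof because the construction is needed again in section~\ref{genus}.

\begin{lemma}\label{double}
One has $\rho_0+\dots+\rho_n\leq d^2$.
\end{lemma}

\begin{proof}
Let $T=\PP(\O(1,0)\oplus\O(0,1))$ over $X\times X$, with tautological class $\xi$. Then $\xi^{2n+1}=d^2$. If $x_i,y_i$ are the coordinates on the two factors, the sections $x_i-y_i$ of $\xi$ cut out a section $\Delta\simeq X$ of $T$ over the diagonal, on which $\xi=H$. The conormal bundle $\N$ of $\Delta$ is an extension of $\O_X$ by $\Omega^1_X$. Hence $\N(1)$, which is globally generated, has the same Segre classes as $J$.

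On the blow-up of $\Delta$, with exceptional divisor $E=\PP(\N(1))$, the class $\xi-E$ is base point free and restricts to the tautological class of $E$. Therefore
$$d^2\geq\xi^{2n+1}-(\xi-E)^{2n+1}=\sum_i\xi^i(\xi-E)^{2n-i}E=\sum_{i=0}^n H^is_{n-i}(J).\qedhere$$
\end{proof}

\begin{lemma}\label{mono}
Let $\E'\to\E$ be a generically bijective map of globally generated bundles on a projective manifold of dimension $n$, and let $H$ be base point free. Then $s_j(\E')H^{n-j}\leq s_j(\E)H^{n-j}$ for all $j$.
\end{lemma}

\begin{proof}
Cutting by general members of $|H|$, we may assume $j=n$. Let $a$ be the common rank. By asymptotic Riemann--Roch for nef divisors \cite[\S1.4]{Laz},
$$h^0(\mathrm{Sym}^l\E)=s_n(\E)\,\frac{l^{n+a-1}}{(n+a-1)!}+O(l^{n+a-2}),$$
and likewise for $\E'$. But $\mathrm{Sym}^l\E'$ is a subsheaf of $\mathrm{Sym}^l\E$.
\end{proof}

\begin{lemma}\label{hodge}
If $A,B,C$ are nef classes on a smooth projective surface and $A^2>0$, then $A^2\,(B\cdot C)\leq2(A\cdot B)(A\cdot C)$.
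\end{lemma}

\begin{proof}
This is a standard consequence of the Hodge index theorem. Write $B=\beta A+B_0$ and $C=\gamma A+C_0$, with $B_0,C_0$ in the negative definite space $A^\perp$. Then $-B_0^2\leq\beta^2A^2$ and $-C_0^2\leq\gamma^2A^2$, so $B\cdot C\leq 2\beta\gamma A^2$ by Cauchy--Schwarz.
\end{proof}

\begin{lemma}\label{lift}
Let $Z\subset\PP^R$ be irreducible of dimension $k\leq R-2$ and degree $e>s^3$. Assume that its general projection to $\PP^{k+2}$ lies on a hypersurface of degree at most $s$. Then $Z$ lies on an irreducible variety of dimension $k+1$ and degree at most $s$.
\end{lemma}

\begin{proof}
We use induction on $R$, the case $R=k+2$ being clear. Projecting from a general point and taking a cone, we find an irreducible variety $T\supset Z$ of dimension $k+2$ and degree at most $s$.

For a general projection $p$ to $\PP^{k+2}$, let $S_p\supset Z$ be the cone over the given hypersurface. Since $p$ is dominant on $T$, we have $T\not\subset S_p$. Let $B$ be a component of $T\cap S_p$ containing $Z$. It has dimension $k+1$ and degree at most $s^2$. As $e>s^3$, B\'ezout's theorem gives $B\subset S_{p'}$ for every other general $p'$. A general $p'$ maps $B$ onto a hypersurface of degree $\deg B$, so $\deg B\leq s$.
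\end{proof}

\section{Bounds}

In this section $q\geq1$. Let $W=H^0(X,\Omega^1_X)$. The subsheaf of $\Omega_X^1$ generated by $W$ has rank $m$, the Albanese dimension. Choose a birational morphism $\nu:X'\to X$, with $X'$ smooth and projective, such that the image $\G$ of $W\otimes\O_{X'}\to\nu^*\Omega^1_X$ is locally free. Put $\delta=c_1(\G)H^{n-1}$.

\begin{proposition}\label{key}
For $0\leq j\leq n$ one has
\begin{equation}\label{rho}
\rho_j\geq\binom{m+j-1}{m-1}d+\binom{m+j-1}{m}\delta .
\end{equation}
Consequently
\begin{equation}\label{sum}
d^2\geq\binom{n+m}{m}d+\binom{n+m}{m+1}\delta .
\end{equation}
\end{proposition}

\begin{proof}
The inclusion $\G(1)\subset\nu^*J$, together with the jets of $n+1-m$ general linear forms, defines a generically bijective map
$$\G(1)\oplus\O_{X'}^{\,n+1-m}\longrightarrow\nu^*J .$$
By Lemma~\ref{mono},
$$\rho_j\geq s_j(\G(1))H^{n-j}=\sum_{i=0}^j\binom{m+j-1}{j-i}s_i(\G)H^{n-i}.$$
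The bundle $\G$ is itself globally generated, so all the terms are non-negative. Keeping those with $i\leq1$ gives \eqref{rho}. Summing over $j$ and using Lemma~\ref{double} gives \eqref{sum}.
\end{proof}

Let $C$ be a general curve section of $X$, and $g$ its genus. The map $\nu$ is an isomorphism near $C$, and $\delta=\deg\G|_C$.

\begin{lemma}\label{clifford}
One has $\delta\geq2(q-m)$. If $n=m=2$, one also has $g\geq2q-1$.
\end{lemma}

\begin{proof}
By the Lefschetz theorem $W$ injects into $H^0(K_C)$. Hence $g\geq q$, and $W$ injects into $H^0(\G|_C)$. Since $W$ generates $\G|_C$ and $C$ is a curve, $m-1$ general elements of $W$ are independent at every point of $C$. This gives an exact sequence
$$0\to\O_C^{\,m-1}\to\G|_C\to\det\G|_C\to0,$$
so the image of $W$ in $H^0(\det\G|_C)$ has dimension $q-m+1$. If $\det\G|_C$ is special, Clifford's theorem gives $\delta\geq2(q-m)$. Otherwise Riemann--Roch gives $\delta\geq q-m+g\geq 2(q-m)$.

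The second assertion is a case of Xiao's inequality \cite{Xiao}, and follows from the same computation. If $n=m=2$, then $\det\G|_C$ is a subsheaf of $K_X|_C$, and we have just found $q-1$ two-forms on $X$ that are independent in $H^0(K_X|_C)$. Multiplying them by a general linear form, we see that $H^0(K_X+H)\to H^0(K_C)$ has rank at least $q-1$. By Kodaira vanishing its cokernel is $H^1(K_X)$, so this rank is $g-q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{all}]
The first inequality follows from \eqref{sum} and Lemma~\ref{clifford}. It implies the second because $q\geq m$. Finally
$$\binom{n+m}{m+1}\geq\binom{n+1}2,\qquad\binom{n+m}{m}\geq n+1+(m-1)\binom{n+1}2 .$$
Since $d\geq2$, we get $d^2\geq(n+1)d+n(n+1)(m-1)+n(n+1)(q-m)$.
\end{proof}

We call $X$ a \emph{scroll} if it has a morphism to a smooth curve whose fibres are linear subspaces of $\PP^N$.

\begin{proposition}\label{nonscroll}
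If $X$ is not a scroll, then $q\leq Q(n,d)$.
\end{proposition}

\begin{proof}
Suppose first that $m=1$. The Stein factorization of the Albanese map is a fibration $\alpha:X\to\Gamma$ over a curve of genus $q$, and $\G$ is the pull-back of $K_\Gamma$. Hence $\delta=(2q-2)f$, where $f$ is the degree of a fibre. If $f=1$, the general fibre is linear; by flatness so is every fibre, and $X$ is a scroll. Thus $f\geq2$, and \eqref{sum} gives
$$q\leq1+\frac{d^2}{2n(n+1)}\leq Q(n,d).$$

Suppose next that $m\geq2$ and $n\geq3$. Then
$$\binom{n+m}{m+1}\geq\binom{n+2}3=n^2+1+\frac{(n-3)(n^2+2)}6 ,$$
and Theorem~\ref{all} gives $q\leq n+\frac{d^2}{2(n^2+1)}\leq Q(n,d)$.

Suppose finally that $n=m=2$. We have $\rho_0=d$. By Lemma~\ref{clifford} and \eqref{rho},
$$\rho_1=2g-2+2d\geq4q-4+2d,\qquad\rho_2\geq3d+6(q-2).$$
So $d^2\geq10q+6d-16$. As $d\geq6$ by Theorem~\ref{all}, we get $q\leq d^2/10\leq Q(2,d)$.
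\end{proof}

\section{Scrolls}

We shall use Halphen's bound, proved by Gruson and Peskine \cite{GP}: a smooth connected curve of degree $d>s(s-1)$ in $\PP^3$, which lies on no surface of degree less than $s$, has genus at most
\begin{equation}\label{halphen}
1+\frac{d^2}{2s}+\frac{(s-4)d}2 .
\end{equation}
For $s=n^2+1$ this number is $Q(n,d)$.

\begin{proposition}\label{scroll}
Let $X$ be a scroll with $d>n^6$ and $q>Q(n,d)$. Then $X$ is of Segre type.
\end{proposition}

\begin{proof}
Let $V=H^0(\PP^N,\O(1))$, let $G$ be the Grassmannian of rank $n$ quotients of $V$, and let $\E$ be its universal quotient bundle. We keep the notation $\E$ for its pull-backs. The scroll is $\PP(\E)$ over a curve $\Gamma$ of genus $q$ mapping to $G$, and $\deg_\Gamma\E=d$.

For $b\in\Gamma$ let $V_b=\ker(V\to\E_b)$. These linear forms cut out the fibre $F_b$ as a subscheme of $\PP^N$, hence of $X$. So they generate $\O_X(1)(-F_b)$, which means that
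\begin{equation}\label{surj}
V_b\otimes\O_\Gamma\longrightarrow\E(-b)\quad\text{is surjective.}
\end{equation}
In particular $\Gamma\to G$ is injective and immersive. Thus $\Gamma$ is a smooth curve of degree $d$ in the Pl\"ucker space.

\medskip\noindent\emph{A surface containing $\Gamma$.}
By \eqref{halphen}, the general projection of $\Gamma$ to $\PP^3$ lies on a surface of degree at most $n^2$. By Lemma~\ref{lift}, $\Gamma$ lies on an irreducible surface $B$ of degree $\sigma\leq n^2$. Since $G$ is cut out by quadrics and $d>2\sigma$, we have $B\subset G$. Let $S$ be the minimal resolution of the normalization of $B$, and let $M=c_1(\E)$ on $S$. Then $M$ is nef and $M^2=\sigma$.

Let $B'$ be a general projection of $B$ to $\PP^3$. The curves in its singular locus have degree at most $\sigma^2<d$. So $S\to B'$, and hence $S\to B$, is an isomorphism over the general point of the image of $\Gamma$. We identify the smooth curve $\Gamma$ with its strict transform in $S$. By the conductor formula and the minimality of the resolution, $(\sigma-4)M-K_S$ is equivalent to an effective divisor lying over the singular locus of $B'$. Hence $K_S\cdot\Gamma\leq(n^2-4)d$, and
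\begin{equation}\label{square}
\Gamma^2=2q-2-K_S\cdot\Gamma>\frac{d^2}{n^2+1}+d>2d .
\end{equation}

\medskip\noindent\emph{Projection from a fibre.}
The surface $S$ has at most countably many irreducible curves of negative square, and $\Gamma$ is not one of them. Choose $b\in\Gamma$ on none of these curves, and such that $S\to B$ is an isomorphism near $b$. Let $S'$ be the blow-up of $S$ at $b$, with exceptional curve $E$, and let $\Gamma'$ be the strict transform of $\Gamma$. The sections in $V_b$ vanish at $b$, so they define a map
$$\varphi:V_b\otimes\O_{S'}\longrightarrow\E(-E).$$
By \eqref{surj}, $\varphi$ is surjective along $\Gamma'$. Its maximal minors therefore span a linear system $\mathfrak d\subset|M-nE|$ with no base point on $\Gamma'$. The fixed part $\Phi$ of $\mathfrak d$ is disjoint from $\Gamma'$, and in particular does not contain $E$.

We claim that $\Phi$ is also disjoint from $E$. Otherwise one of its components is the strict transform of a curve $D\subset S$ of multiplicity $\mu\geq1$ at $b$. Then $D$ is nef by the choice of $b$. We have $\Gamma\cdot D=\mu$, since the strict transforms are disjoint. We have $M\cdot D\geq\mu$, as one sees with a general hyperplane through $b$. Lemma~\ref{hodge} gives
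$$\mu\,\Gamma^2\leq\Gamma^2\,(M\cdot D)\leq2(\Gamma\cdot M)(\Gamma\cdot D)=2d\mu,$$
which contradicts \eqref{square}.

We may thus view $\Phi$ as a divisor on $S$. Put $M_0=M-\Phi$. The moving part $M_0-nE$ of $\mathfrak d$ is nef, hence so is $M_0$, and
$$n^2\leq M_0^2\leq M_0\cdot M\leq M^2\leq n^2 .$$
All these numbers are equal, so $M\cdot\Phi=\Phi^2=0$. By the Hodge index theorem $\Phi=0$. Now $\mathfrak d$ has no fixed part and has square zero, so it has no base point. In other words $\varphi$ is surjective everywhere.

\medskip\noindent\emph{The bundle $\E$ splits.}
The quotient $\varphi$ defines a morphism from $S'$ to a Grassmannian, with Pl\"ucker class $M-nE$. This class has square zero and degree $n$ on $E$, so the image is a curve dominated by $E$. Normalizing it, we obtain $\psi:S'\to\PP^1$ such that
$$\E(-E)\simeq\psi^*\big(\O(a_1)\oplus\dots\oplus\O(a_n)\big).$$
On $E$ the left hand side is $\O_E(1)^n$. Hence $a_i\deg(\psi|_E)=1$, and $a_i=1$ for all $i$. The line bundle $\psi^*\O(1)\otimes\O(E)$ is trivial on $E$, so it comes from a line bundle $L$ on $S$, and $\E\simeq L^{\oplus n}$ on $S$.

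It follows that $L$ is globally generated and $L^2=M^2/n^2=1$. So $h^0(L)=3$, and $|L|$ maps $S$ onto $\PP^2$. We have $X=\Gamma\times\PP^{n-1}$, and $V\to H^0(X,\O(1))$ factors through $H^0(S,L)\otimes\C^n$. The embedding of $X$ is therefore a composition
$$\Gamma\times\PP^{n-1}\longrightarrow\PP^2\times\PP^{n-1}\subset\PP^{3n-1}\dashrightarrow\PP^N$$
in which the last map is linear. The first map must then be an embedding, so $\Gamma$ is a smooth plane curve and $X$ is of Segre type.
\end{proof}

\section{Proof of the main theorem}

If $X$ is of Segre type, then $n$ divides $d$ and $q=\binom{d/n-1}2$. If it is not, Propositions~\ref{nonscroll} and~\ref{scroll} give $q\leq Q(n,d)$. It remains to compare the two bounds. Since $\lfloor d/n\rfloor\geq(d-n+1)/n$, we have
$$\binom{\lfloor d/n\rfloor-1}2-Q(n,d)\geq\frac{d(d-d_0)}{2n^2(n^2+1)}+\frac{(4n-1)(n-1)}{2n^2},$$
where $d_0=(n^2+1)(n^4-3n^2+5n-2)$. The right hand side is positive for $d>n^6$, because
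$$n^6-d_0=(n^2+1)(2n-1)(n-2)+n^2>0 .$$
This proves Theorem~\ref{main}.\qed

\section{Geometric genus}\label{genus}

The binomial coefficient in Theorem~\ref{images} comes from the following variant of Lemma~\ref{double}. Write $n=k+r$. Let $S$ be a projective manifold of dimension $k+1$, and let $\U\subset S\times\PP^N$ be a flat family of $r$-dimensional subschemes $F_b$, with projection $\pi:\U\to S$. For a divisor $D$ on $S$ put $\deg_\U D=\pi^*D\cdot H^n$. This is non-negative when $D$ is effective. For $z\in S$ put
$$I_z=\{b\in S\mid F_b\cap F_z\neq\emptyset\}.$$

\begin{lemma}\label{local}
Assume that $F=F_z$ is smooth and connected, and that $z$ is an isolated point of $I_z$. Then every effective divisor $D$ satisfies
$$\deg_\U D\geq\binom nk\mult_zD .$$
\end{lemma}

\begin{proof}
We may assume that $D$ is prime, of multiplicity $\mu\geq1$ at $z$. Then $\pi^{-1}(D)$ is integral. Let $T_S=\PP(\O(1,0)\oplus\O(0,1))$ over $\U\times F$, and let $T$ be its part over $D$. The variety $T$ has dimension $l=n+r+1$, and its tautological class satisfies $\xi^l=\deg F\cdot\deg_\U D$.

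The zero set in $T$ of the sections $x_i-y_i$ is identified with the set of pairs $(b,x)$ such that $b\in D$ and $x\in F_b\cap F$. By hypothesis, the part $\Delta\simeq F$ where $b=z$ is a connected component of it. Take a resolution of $T$ on which the ideal of the $x_i-y_i$ becomes $\O(-E-E')$, where $E$ lies over $\Delta$ and $E'$ over the other components, and on which the ideal of the reduced variety $\Delta$ becomes $\O(-E_0)$. Then $E\geq E_0$, these two divisors have the same support, and $E\cap E'=\emptyset$.

The space $T_S$ is smooth along $\Delta$. The conormal bundle $\mathscr C$ of $\Delta$ in $T_S$ is an extension
$$0\to\O_F^{\,k+1}\to\mathscr C\to\N\to0,$$
where $\N$ is the bundle of Lemma~\ref{double} for the variety $F$. Since $\N(1)$ is globally generated, $\mathscr C(1)$ is nef. Hence $\xi-E_0$ is nef on the support of $E$.

The class $P=\xi-E-E'$ is nef, and it agrees with $\xi-E$ on the support of $E$. Therefore
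\begin{align*}
(\xi-E)^l&=P^l+\sum_i\xi^iP^{l-1-i}E'\geq0,\\
(\xi-E_0)^l-(\xi-E)^l&=\sum_i(\xi-E_0)^i(\xi-E)^{l-1-i}(E-E_0)\geq0 .
\end{align*}
So $(\xi-E_0)^l\geq0$, and we may compute this number on the blow-up of $T$ along $\Delta$.

Let $\zeta$ be the tautological class of $\PP(\mathscr C(1))$. The divisor $T\subset T_S$ comes from $S$ and has multiplicity $\mu$ along $\Delta$. So the exceptional divisor of its blow-up has class $\mu(\zeta-H)$ in $\PP(\mathscr C(1))$. We obtain
$$\xi^l\geq\xi^l-(\xi-E_0)^l=\mu\sum_iH^i\zeta^{l-1-i}(\zeta-H)=\mu\,s_r(\mathscr C(1)).$$
Finally
$$s_r(\mathscr C(1))=\sum_{j}\binom{k+j}{j}H^js_{r-j}(\N(1))\geq\binom nk\deg F.\qedhere$$
\end{proof}

We need two more classical facts, both for degrees $e$ that are large with respect to $s$. First, an integral curve of degree $e$ in $\PP^3$ lying on no surface of degree less than $s$ has arithmetic genus at most $e^2/2s+O_s(e)$ (see \cite{CCD}). Second, an integral variety of codimension two and degree $e$, whose section by a general $\PP^3$ lies on a surface of degree $s$, lies on a hypersurface of degree $s$. This is Roth's theorem (see \cite{Roth,CC}).

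We also use two inequalities for nef classes $P,A$ in dimension $l$. The numbers $P^jA^{l-j}$ form a log-concave sequence (Khovanskii--Teissier), and $P-tA$ is big as soon as $P^l>lt\,P^{l-1}A$ with $t\geq0$ (Siu). See \cite[\S1.6 and Theorem 2.2.15]{Laz}.

\begin{proof}[Proof of Theorem~\ref{images}]
All implied constants depend only on $n$, and $a\gtrsim b$ means $b=O(a)$. Replacing $Z$ by a smooth model of the Stein factorization can only increase $p=p_g(Z)$, so we assume that the general fibre is irreducible. By the Lefschetz theorem, $p$ is at most the geometric genus of a $k$-dimensional linear section of $X$, which is at most $\binom{d-1}{k+1}$. This settles the case $k=n$, as well as any bounded range of degrees. So we may assume that $r=n-k\geq1$, that $d$ is large, that $p\gtrsim d^{k+1}$, and that $N=2n+1$.

\medskip\noindent\emph{The fibres.}
Since $X$ is smooth, every component of the exceptional locus of the graph of $X\dashrightarrow Z$ over $X$ is covered by contracted rational curves \cite[Proposition 1.43]{Debarre}. These curves are not contracted in $Z$, which is not uniruled, so this locus does not dominate $Z$. Hence there is a dense open set $U\subset Z$ over which our map is a smooth proper morphism $X_U\to U$, with $X_U$ open in $X$. Its fibres $F_z$ are connected, of some degree $f$.

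Blowing up $Z$, we may assume that the moving part $M$ of $|K_Z|$ is free and that the map to the Chow variety is a morphism. Let $A$ be the pull-back of the hyperplane class of the space of Chow forms. We compute products of $M$ and $H$ on a common resolution.

A finite projection to $\PP^n$ embeds $\bigwedge^rT_X$ in the pull-back of $\Omega^k_{\PP^n}(n+1)$, hence in a sum of copies of $\O_X(n+1-k)$. A general projection to $\PP^{n+1}$ embeds $K_X$ in $\O_X(d-n-2)$. So $\Omega^k_X$ embeds in a sum of copies of $\O_X(d-k-1)$, and $dH-M$ is effective. It follows that
\begin{equation}\label{MH}
M^jH^{n-j}\leq d^{j+1}\quad\text{for all } j.
\end{equation}
If the canonical image of $Z$ has dimension $j$, its degree lies between $p-j$ and $M^jH^{n-j}$. Thus $j=k$ and $M^k\gtrsim d^{k+1}$ on $Z$. Then \eqref{MH} for $j=k$ gives $f=O(1)$.

The degree of $A$ on a curve meeting $U$ is the degree of the variety swept out by the corresponding fibres. Hence $A\cdot M^{k-1}\leq M^{k-1}H^{r+1}\leq d^k$. By log-concavity, the birational image $\bar Z$ of $Z$ in the Chow variety has degree
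$$e=A^k\leq (A\cdot M^{k-1})^k/(M^k)^{k-1}=O(d).$$

\medskip\noindent\emph{A bounded family containing the fibres.}
Let $Z_j$ be the intersection of $k-j$ general members of $|A|$, and let $g$ be the genus of $Z_1$. For $j\geq2$, adjunction gives
$$p_g(Z_j)\leq\sum_{i\geq1}h^0(K_{Z_{j-1}}-iA)\leq\frac{2g}e\,p_g(Z_{j-1}),$$
because the terms with $ie>2g-2$ vanish. So $p\leq g(2g/e)^{k-1}$. Together with $g\leq e^2$ and $e=O(d)$, this shows that $e\gtrsim d$ and $g\gtrsim e^2$.

By the two facts recalled above, the general projection of $\bar Z$ to $\PP^{k+2}$ lies on a hypersurface of bounded degree. By Lemma~\ref{lift}, $\bar Z$ lies on an irreducible variety $B$ of dimension $k+1$ and bounded degree. Since $e$ is large, a closed set of bounded degree which contains $\bar Z$ contains $B$. In particular $B$ lies in the Chow variety, and its general point is a smooth connected subvariety of $\PP^N$.

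Choose a resolution $S\to B$ over which these subvarieties extend to a flat family $\U$. As $B$ has bounded degree, noetherian induction allows us to take all the triples $(B,S,\U)$ from finitely many algebraic families, depending only on $n$. The locus in $B$ over which $S\to B$ is not an isomorphism, or $\U$ is not smooth, then has bounded degree and does not contain $\bar Z$.

Let $\tilde Z\subset S$ be the strict transform of $\bar Z$. Shrinking $U$, we identify it with an open set of $\tilde Z$ that avoids this locus. The variety $\pi^{-1}(\tilde Z)$ is integral and maps birationally onto $X$, so $\deg_\U\tilde Z=d$. Put $L=K_S+\tilde Z$. The numbers $\deg_\U K_S$, $K_S\cdot A^k$ and $h^1(K_S)$ are bounded, and $H^0(K_Z)\subset H^0(\omega_{\tilde Z})$. Hence
\begin{equation}\label{L}
\deg_\U L=d+O(1),\qquad L\cdot A^k=O(d),\qquad h^0(L)\geq p-O(1).
\end{equation}

Let $P$ be the moving part of $|L|$, on a model where it is free. By log-concavity $P^jA^{k+1-j}=O(d^j)$. As for $M$ above, it follows that $|P|$ has an image of dimension $k+1$ and that $P^{k+1}\gtrsim d^{k+1}$. By Siu's inequality,
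\begin{equation}\label{big}
L-tA\ \text{ is big for some rational }\ t\gtrsim d .
\end{equation}

\medskip\noindent\emph{Some point $z\in U$ is isolated in $I_z$.}
Suppose not. The sets $I_z$ form a bounded family, so for each $z\in U$ there is an irreducible curve $\gamma_z\subset I_z$ through $z$, and these curves can be taken from a bounded family.

We have $I_z\cap\tilde Z=\{z\}$. Indeed, let $b\in\tilde Z$ and $x\in F_b\cap F_z$. Then $(b,x)$ is a limit of points $(z_i,x_i)$ with $z_i\in U$ and $x_i\in F_{z_i}$. As $x\in X_U$, the $z_i$ converge to $z$, and $b=z$.

Moreover no branch of $\gamma_z$ at $z$ is tangent to $\tilde Z$. To see this, lift a branch to an arc $(b(u),x(u))$ with $x(u)\in F_{b(u)}\cap F_z$ and $b(u)=z+u^av+\cdots$, where $v\neq0$. Local equations $\Psi$ of $\U$ satisfy $\Psi(b(u),x(u))=\Psi(z,x(u))=0$, so $\partial_v\Psi(z,x(0))=0$. This says that the normal vector field along $F_z$ defined by $v$ has a zero. For $v$ tangent to $\tilde Z$ that is impossible, since $T_zZ\otimes\O_{F_z}=N_{F_z/X}$ is a subbundle of $N_{F_z/\PP^N}$.

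Thus $\tilde Z\cdot\gamma_z=\mult_z\gamma_z$, and $L\cdot\gamma_z=O(1)$. On the other hand $A\cdot\gamma_z\geq1$. The curves $\gamma_z$ are not contained in $\tilde Z$ and pass through all the points of $U$, so no divisor of $S$ contains them all. By \eqref{big}, one of them has $L\cdot\gamma_z\geq t\gtrsim d$. This is a contradiction for large $d$.

\medskip\noindent\emph{Conclusion.}
Fix $z\in U$ isolated in $I_z$. Having multiplicity at least $\mu$ at $z$ imposes at most $\binom{\mu+k}{k+1}$ linear conditions on a section of $L$. By \eqref{L} there is therefore a divisor $D\in|L|$ with
$$\mult_zD\geq\big((k+1)!\,p\big)^{1/(k+1)}-O(1).$$
Lemma~\ref{local} gives $\binom nk\mult_zD\leq d+O(1)$, and the theorem follows.
\end{proof}

\subsection*{Final remarks}

The exponent in the hypothesis $d>n^6$ comes from Lemma~\ref{lift} and from the comparison with $Q(n,d)$. We do not claim that it is optimal. It is natural to ask whether Theorem~\ref{images} remains true with $h^{k,0}(X)$ in place of $p_g(Z)$, and whether $b_k(X)\leq(1+o(1))\big(d/\binom nk\big)^{k+1}$ for $1<k<n$. For the first question, the missing step is an analogue of Proposition~\ref{nonscroll}, showing that a manifold with that many $k$-forms gets almost all of them from one $k$-dimensional variety.

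\end{document}
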